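\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Yau Geometric Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Yau Geometric Conjecture, a theorem
of Fu, Yau, and Zuo. One argument covers all dimensions and the case of
equality.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number of a weighted homogeneous singularity is a product
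determined by its weights, and its geometric genus is the number of positive
lattice points in a simplex \cite{MO70,MT80}. Comparing the two invariants is
therefore a counting problem. Its sharp form also involves the multiplicity,
and it singles out the homogeneous singularities.

Consider a weighted homogeneous polynomial $f$ in $n\ge3$ complex variables
for which the origin is an isolated singular point. Let $\mu$ be its Milnor
number, $p_g$ its geometric genus, and $v\ge2$ its multiplicity. Set
\[
 (t)_n=t(t-1)\cdots(t-n+1),\qquad p_n(t)=(t-1)^n-(t)_n .
\]
A homogeneous $f$ has $\mu=(v-1)^n$ and $p_g=\binom vn$, so that
$\mu-n!p_g=p_n(v)$. The \textbf{Yau Geometric Conjecture}, which dates from
1995 (see \cite{YZ06}), states that in general
\begin{equation}\label{eq:ygc}
 \mu-n!p_g\ge p_n(v),
\end{equation}
and that equality characterizes homogeneous polynomials up to a change of
coordinates.

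For $p_g>0$, the cases $n=3,4,5,6$ were settled one at a time by Xu and Yau
\cite{XY93}, Lin and Yau \cite{LY04}, Chen, Lin, Yau, and Zuo \cite{CLYZ11},
and Lin, Raghuvanshi, Yau, and Zuo \cite{LRYZ18}. Yau and Zuo \cite{YZ15}
treated $p_g=0$. Fu, Yau, and Zuo \cite{FYZ26} recently completed the proof.
They quote the papers above for $n\le6$. For $n\ge7$ they start from the
lattice-point estimates of Xu and Yau \cite{XY92} and of Yau and Zhang
\cite{YZ06}, pair each small intercept of the simplex with a large one, and
compare two polynomial expansions coefficient by coefficient. Liu, Yau, and
Zhang \cite{LYZh26} have since extended \eqref{eq:ygc}, for $n\ge4$, to
singularities that need not be weighted homogeneous. Their proof uses
resolution of singularities, vanishing theorems, and reduction to positive
characteristic.

Our aim is a simpler proof of the main theorem of \cite{FYZ26}.

\begin{thmletter}[Fu--Yau--Zuo]\label{thm:A}
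If $n\ge3$ and the weighted homogeneous polynomial
$f\colon(\mathbb C^n,0)\to(\mathbb C,0)$ has an isolated singularity at the
origin, then
\[
 n!p_g\le\mu-(v-1)^n+n!\binom vn ,
\]
with equality exactly when $f$ is right equivalent to a homogeneous
polynomial.
\end{thmletter}

In terms of the inverse normalized weights $a_1,\dots,a_n$ of $f$, the
classical formulas are
\begin{equation}\label{eq:formulas}
 \mu=\prod_{i=1}^n(a_i-1),\qquad
 p_g=P_n(a):=\#\Bigl\{x\in\mathbb Z_{>0}^n:
       \sum_{i=1}^n\frac{x_i}{a_i}\le1\Bigr\}.
\end{equation}
We bound the \emph{ratio} of these two quantities, and we do so in terms of
the \emph{harmonic mean}
\begin{equation}\label{eq:tau}
 \tau=\frac n{1/a_1+\dots+1/a_n}.
\end{equation}
Testing the point $(1,\dots,1)$ shows that $P_n(a)>0$ if and only if
$\tau\ge n$.

\begin{thmletter}\label{thm:B}
Let $n\ge2$, and let $a_1,\dots,a_n$ be positive real numbers with harmonic
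mean $\tau\ge n$. Then
\[
 n!P_n(a)\le\frac{(\tau)_n}{(\tau-1)^n}\prod_{i=1}^n(a_i-1).
\]
\end{thmletter}

When $p_g>0$, Theorem~\ref{thm:A} follows from this estimate and the easy
inequalities $\tau\ge v$ and $\mu\ge(\tau-1)^n$.

\begin{remark}
The lattice-point estimates in \cite[Theorem~B]{FYZ26} and in the work of
Liu, Yau, and Zuo \cite{LYZ26} are governed by the smallest intercept. This
can be less than $v$, which is why \cite{FYZ26} needs its pairing argument.
The harmonic mean is never less than $v$. Moreover, those estimates begin in
dimension three, where a separate theorem is required. The induction for
Theorem~\ref{thm:B} begins in dimension one, with $\lfloor a\rfloor\le a$.
\end{remark}

Besides \eqref{eq:formulas}, we use only textbook facts. No earlier
lattice-point estimate and no known case of the conjecture is assumed. Several
of the techniques are, however, familiar. Induction by slicing along the
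shortest axis goes back to \cite{XY92,YZ06}. Leng, Lu, Tong, and Zhu
\cite{LLTZ26} combine it with a normalization of the geometric mean of the
weights to bound Riesz means. We remove one slice at a time and compare with
Pascal's rule for real arguments, as in Frankl's proof \cite{Fra84} of the
Kruskal--Katona theorem. The inequality $\tau\ge v$ comes from the dimension
count behind Saito's lemma \cite[Lemma~1.5]{Sai71}, which is also the source
of the pairing in \cite{FYZ26}.

Section~\ref{sec:preliminaries} contains the facts we need about the weights
and about $p_n$. Theorem~\ref{thm:B} is proved in Section~\ref{sec:lattice},
and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The invariants and right equivalence}

The Milnor number $\mu$ is the colength of the ideal
$(\partial_1f,\dots,\partial_nf)$ in $\mathbb C\{z_1,\dots,z_n\}$, and $v$ is
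the order of $f$ at the origin. The geometric genus $p_g$ is
$\dim H^{n-2}(M,\mathcal O_M)$, where $M$ resolves a small Stein
representative of $\{f=0\}$. Two germs are right equivalent if they differ by
a local biholomorphism of $(\mathbb C^n,0)$. Such germs have the same $\mu$,
$v$, and $p_g$.

\subsection{Weights and lattice points}

By weighted homogeneity, after renumbering the variables there are rational
numbers $0<q_1\le\dots\le q_n$ such that $\sum_iq_i\alpha_i=1$ for each
monomial $z^\alpha$ of $f$. We put $a_i=1/q_i$ and define $\tau$ by
\eqref{eq:tau}. Then \eqref{eq:formulas} holds. The first formula is due to
Milnor and Orlik \cite[Theorem~1]{MO70}, and the second to Merle and Teissier
\cite{MT80}; see also \cite[p.~218]{YZ15}.

\begin{lemma}\label{lem:weights}
For $1\le i\le n$ we have $(v-1)q_i\le1-q_{n+1-i}$.
\end{lemma}

\begin{proof}
The subspace $\{z_1=\dots=z_{i-1}=0\}$ has dimension $n+1-i$, and the origin
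is an isolated common zero of $\partial_1f,\dots,\partial_nf$ on it. Hence at
least $n+1-i$ of these derivatives do not vanish identically there. So for
some $k\ge n+1-i$, the polynomial $\partial_kf$ contains a monomial in
$z_i,\dots,z_n$ alone. This monomial has degree at least $v-1$ and weight
$1-q_k$. Therefore $(v-1)q_i\le1-q_k\le1-q_{n+1-i}$.
\end{proof}

The assertions about $\mu$ in the next statement are known
\cite[Theorem~A]{YZ15}.

\begin{corollary}\label{cor:weights}
We have $\tau\ge v$ and $\mu\ge(v-1)^n$. If $\mu=(v-1)^n$, then $f$ is right
equivalent to a homogeneous polynomial.
\end{corollary}

\begin{proof}
Adding the inequalities of Lemma~\ref{lem:weights} gives $v\sum_iq_i\le n$,
that is, $\tau\ge v$. Multiplying them gives
$\mu=\prod_i(1-q_i)/q_i\ge(v-1)^n$. If $\mu=(v-1)^n$, then all of them are
equalities, and subtracting the first from the last yields
$(v-2)(q_n-q_1)=0$. If $v\ge3$, the weights are equal and $f$ is homogeneous.
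If $v=2$, then $\mu=1$, and $f$ is right equivalent to $z_1^2+\dots+z_n^2$ by
the Morse lemma.
\end{proof}

\subsection{Elementary estimates}

The first estimate is a form of Ky Fan's inequality \cite{BB61}.

\begin{lemma}\label{lem:kyfan}
If $\tau\ge n\ge3$, then $\mu\ge(\tau-1)^n$, with equality only if
$q_1=\dots=q_n$.
\end{lemma}

\begin{proof}
Put $\lambda_{ij}=(\tau/n-\delta_{ij})/(\tau-1)$, where $\delta_{ij}$ is the
Kronecker symbol. This matrix is nonnegative, and its row and column sums
equal $1$. Since $\sum_jq_j=n/\tau$, the weighted arithmetic--geometric mean
inequality gives
\[
 \frac{1-q_i}{\tau-1}=\sum_{j=1}^n\lambda_{ij}q_j
 \ge\prod_{j=1}^nq_j^{\lambda_{ij}}.
\]
The product over $i$ is the stated inequality. Equality forces, for every
$i$, the $q_j$ with $j\ne i$ to coincide. As $n\ge3$, all the $q_j$ then
coincide.
\end{proof}

\begin{lemma}\label{lem:pn}
If $\tau\ge n\ge3$ and $v$ is an integer with $2\le v\le\tau$, then
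$p_n(\tau)\ge p_n(v)>0$.
\end{lemma}

\begin{proof}
We have $p_3(t)=t-1$ and $p_{n+1}(t)=(t-n)p_n(t)+(n-1)(t-1)^n$. By induction,
$p_n$ is positive and increasing on $[n-1,\infty)$. This settles $v\ge n-1$.
If $v<n-1$, then $p_n(v)=(v-1)^n<(n-2)^n=p_n(n-1)\le p_n(\tau)$.
\end{proof}

We shall also use Chebyshev's sum inequality \cite[\S2.17]{HLP52}: for two
nonincreasing finite sequences of equal length, the mean of the termwise
product is at least the product of the means. By iteration, the same holds
for any number of nonnegative nonincreasing sequences.

\section{A lattice-point estimate with the harmonic mean}\label{sec:lattice}

The following lemma replaces Pascal's rule $n(t-1)_{n-1}=(t)_n-(t-1)_n$ when
the step $1$ is enlarged to $h$.

\begin{lemma}\label{lem:pascal}
Fix an integer $n\ge2$ and a real number $t\ge n$. For $1\le h<n$, put
\[
 r=\frac{n-h}{n-1}\in(0,1],\qquad
 \theta=\frac{h-1}{t-1}\in[0,1),\qquad
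 \psi(h)=\frac{nh}{1-\theta^2}\prod_{j=0}^{n-2}(t-h-jr).
\]
\begin{enumerate}
 \item If $h\le t-n+1$, then $\psi(h)\le(t)_n-(t-h)_n$.
 \item In all cases, $\psi(h)\le(t)_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Changing the factors $t-j$ into $t-h-j$ one at a time gives
\[
 (t)_n-(t-h)_n=h\sum_{i=0}^{n-1}\prod_{j=0}^{n-2}c_j(i),
 \qquad
 c_j(i)=\begin{cases}t-1-j,&i\le j,\\ t-h-j,&i>j.\end{cases}
\]
Each sequence $c_j(0),\dots,c_j(n-1)$ is positive and nonincreasing. Its mean
is
\[
 t-h-j+\frac{(j+1)(h-1)}n=b_j+\varepsilon_j,
 \qquad b_j=t-h-jr,\quad
 \varepsilon_j=\frac{(h-1)(n-1-j)}{n(n-1)}.
\]
Here $0<b_j\le t-h$, $\varepsilon_j\ge0$, and
$\sum_{j=0}^{n-2}\varepsilon_j=(h-1)/2$. By Chebyshev's inequality,
\[
 \frac{(t)_n-(t-h)_n}{nh\prod_jb_j}
 \ge\prod_{j=0}^{n-2}\Bigl(1+\frac{\varepsilon_j}{b_j}\Bigr)
 \ge1+\frac{h-1}{2(t-h)}
 =1+\frac{\theta}{2(1-\theta)}
 \ge\frac1{1-\theta^2},
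\]
where the last step uses $1/2\ge\theta/(1+\theta)$.

(2) Since $1-\theta^2=(t-h)(t+h-2)/(t-1)^2$ and $h=n-(n-1)r$, we can write
\[
 \psi(h)=n(t-1)^2\,\frac h{t+h-2}\prod_{k=1}^{n-2}(t-n+kr).
\]
For $n=2$ the product is empty, and the claim follows from
$h/(t+h-2)\le t/(2t-2)$, which holds because $h\le t$ and $t\ge2$.

Let $n\ge3$, and put $h_0=t-n+1\ge1$. For $h\le h_0$ the claim follows from
(1), since $(t-h)_n\ge0$. For $h_0\le h<n$ we have $t-n\le h-1$, and so
\[
 t+h-2\le2h+n-3\le(n-1)h,\qquad t-n+kr\le h-1+k\le kh.
\]
As $dr/dh=-1/(n-1)$, it follows that
\[
 \frac{\psi'(h)}{\psi(h)}
 =\frac1h-\frac1{t+h-2}-\sum_{k=1}^{n-2}\frac{k}{(n-1)(t-n+kr)}\le0,
\]
because each of the $n-1$ subtracted terms is at least $1/((n-1)h)$. Thus
$\psi(h)\le\psi(h_0)\le(t)_n$.
\end{proof}

For $w\in\mathbb R_{>0}^n$ with arithmetic mean $m=(w_1+\dots+w_n)/n$, let
\[
 N_w(t)=\#\{x\in\mathbb Z_{>0}^n:w_1x_1+\dots+w_nx_n\le t\}.
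\]
This count vanishes for $t<nm$. For $t\ge nm$, put
\[
 W_w(t)=\prod_{i=1}^n\frac{t-w_i}{t-m},
\]
with the convention $W_w=1$ when $n=1$. The function $W_w$ is positive and
nondecreasing. Indeed, for $n\ge2$ its logarithmic derivative is
$\sum_i(t-w_i)^{-1}-n(t-m)^{-1}$, which is nonnegative by the convexity of
$1/x$.

\begin{theorem}[Theorem~\ref{thm:B}, in homogeneous form]\label{thm:lattice}
Let $n\ge1$, and let $w\in\mathbb R_{>0}^n$ have arithmetic mean $m$. For
every real $t\ge nm$,
\begin{equation}\label{eq:lattice}
 n!\,w_1\cdots w_n\,N_w(t)\le W_w(t)\prod_{j=0}^{n-1}(t-jm).
\end{equation}
\end{theorem}

Theorem~\ref{thm:B} is the case $t=1$, $w_i=1/a_i$, in which $m=1/\tau$.

\begin{proof}
We use induction on $n$. For $n=1$ the claim is
$w_1\lfloor t/w_1\rfloor\le t$.

Let $n\ge2$. Both sides of \eqref{eq:lattice} are symmetric in $w$ and
homogeneous of degree $n$ in $(w,t)$. We may therefore assume that $m=1$ and
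that $h:=w_n$ is the largest entry of $w$. Then $1\le h<n\le t$, and the
right side of \eqref{eq:lattice} is $W_w(t)\,(t)_n$. Take $r$, $\theta$, and
$\psi$ from Lemma~\ref{lem:pascal}, and put $C=n!\,w_1\cdots w_n$. The vector
$w'=(w_1,\dots,w_{n-1})$ has mean $r$. Separating the points with $x_n=1$
from those with $x_n\ge2$, we find
\begin{equation}\label{eq:recursion}
 N_w(t)=N_{w'}(t-h)+N_w(t-h).
\end{equation}

Note that $t-h\ge(n-1)r$. Bernoulli's inequality and the monotonicity of
$W_{w'}$ give
\[
 W_w(t)=W_{w'}(t)\Bigl(1+\frac\theta{n-1}\Bigr)^{n-1}(1-\theta)
 \ge(1-\theta^2)\,W_{w'}(t-h).
\]
Hence, by the induction hypothesis for $w'$,
\begin{equation}\label{eq:slice}
 C\,N_{w'}(t-h)\le nh\,W_{w'}(t-h)\prod_{j=0}^{n-2}(t-h-jr)
 \le W_w(t)\,\psi(h).
\end{equation}

We finish by a second induction, on $\lfloor t\rfloor$, with $w$ fixed. If
$t-h<n$, which includes the initial case $\lfloor t\rfloor=n$, then
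$N_w(t-h)=0$. The claim then follows from \eqref{eq:recursion},
\eqref{eq:slice}, and Lemma~\ref{lem:pascal}(2). If $t-h\ge n$, the second
induction hypothesis applies to $t-h\le t-1$ and gives
\[
 C\,N_w(t-h)\le W_w(t-h)\,(t-h)_n\le W_w(t)\,(t-h)_n .
\]
Adding \eqref{eq:slice} and using Lemma~\ref{lem:pascal}(1), we obtain
\[
 C\,N_w(t)\le W_w(t)\bigl(\psi(h)+(t-h)_n\bigr)\le W_w(t)\,(t)_n .\qedhere
\]
\end{proof}

\section{Proof of the Yau Geometric Conjecture}\label{sec:proof}

\begin{theorem}[Theorem~\ref{thm:A}, restated]
Every weighted homogeneous polynomial $f$ in $n\ge3$ variables with an
isolated singularity at the origin satisfies $\mu-n!p_g\ge p_n(v)$. The two
sides agree exactly when $f$ is right equivalent to a homogeneous polynomial.
\end{theorem}

\begin{proof}
Suppose first that $p_g=0$. By Corollary~\ref{cor:weights},
$\mu\ge(v-1)^n\ge p_n(v)$. If $\mu=p_n(v)$, then $\mu=(v-1)^n$, and the same
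corollary shows that $f$ is right equivalent to a homogeneous polynomial.

Suppose next that $p_g>0$. Then $\tau\ge n$, and $\tau\ge v$ by
Corollary~\ref{cor:weights}. Applying Theorem~\ref{thm:B},
Lemma~\ref{lem:kyfan}, and Lemma~\ref{lem:pn} in turn, we get
\[
 \mu-n!p_g\ge\mu\Bigl(1-\frac{(\tau)_n}{(\tau-1)^n}\Bigr)
 =\frac{\mu}{(\tau-1)^n}\,p_n(\tau)\ge p_n(\tau)\ge p_n(v)>0.
\]
If $\mu-n!p_g=p_n(v)$, then $\mu=(\tau-1)^n$. By Lemma~\ref{lem:kyfan} the
weights are all equal, so $f$ is homogeneous.

Conversely, let $f$ be right equivalent to a homogeneous polynomial. That
polynomial has degree $v$, and \eqref{eq:formulas}, applied to it with
$a=(v,\dots,v)$, gives $\mu=(v-1)^n$ and $p_g=\binom vn$. Hence
$\mu-n!p_g=p_n(v)$.
\end{proof}

\end{document}
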